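\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{c_{\langle M\rangle}}
\newcommand{\cN}{c_{\langle N\rangle}}
\newcommand{\cT}{c_{\mathrm{trace}}}
\DeclareMathOperator{\Tr}{Trace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title{Sharp tail bounds and endpoint moments\\
for dissipative semimartingales with heavy jumps}
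\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an It\^o semimartingale whose radial drift far from the origin is at most
$-\beta|X|^\kappa$, $\kappa\geq-1$, and whose large jumps have $p$-moment at most
$c_{\nu,p}$, where $q=p+\kappa-1>0$. Kulik and Pavlyukevich proved that the moments of $X$
of order less than $q$ are bounded in time. We settle the endpoint. We prove that
$\sup_{t\geq0}\P(|X_t|>R)\leq CR^{-q}$, and that for $\kappa>-1$ the largest possible tail
is asymptotic to $c_{\nu,p}R^{-q}/(\beta q)$. For $\kappa\neq1$ and non-decreasing $\Phi$,
the expectation $\E\Phi(|X_t|)$ is bounded in time for all such processes if and only if
$\int_1^\infty\Phi(r)r^{-q-1}\,\di r<\infty$. Thus the $q$-moment can be unbounded. It is
bounded if the tails of the jump kernel are dominated by those of one L\'evy measure with
a finite $p$-moment. For $\kappa=-1$ these statements concern $p$ below an explicit
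threshold, and we also find the exact order of the tail at and above the threshold.
\end{abstract}

\section{Introduction}

This paper determines how heavy the tails of a dissipative process can be, uniformly over
all times. The process is an It\^o semimartingale in $\bR^n$,
\begin{equation}\label{e:X}
X_t=X_0+\int_0^t a^{\leq1}_s\,\di s+M_t
+\int_0^t\int_{\bR^n}z\Big(N(\di z,\di s)-\bI_{|z|\leq1}K_s(\di z)\,\di s\Big),
\end{equation}
and no Markov property is required. One may think of a solution to an SDE with random
coefficients,
\begin{equation}\label{e:SDE}
\di X_t=f(t,\omega,X_t)\,\di t+\sigma(t,\omega,X_t)\,\di W_t
+\int c(t,\omega,X_{t-},z)\Big(\Pi(\di z,\di t)-\bI_{|z|\leq1}\mu(\di z)\,\di t\Big),
\end{equation}
where $W$ is a Brownian motion and $\Pi$ is a Poisson random measure with intensity
$\mu(\di z)\,\di t$.

Our starting point is the work of \citet{KP}. Its hypotheses, stated precisely in
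Section~\ref{s:ass}, are of four kinds:
\begin{itemize}
\item[(i)] the diffusion matrix and the variance of the small jumps are bounded;
\item[(ii)] the large jumps satisfy $\int_{|z|>1}|z|^pK_t(\di z)\leq c_{\nu,p}$;
\item[(iii)] the effective drift is locally bounded, and
$a_t\cdot X_t\leq-\beta|X_t|^{1+\kappa}$ for large $|X_t|$, where $\kappa\geq-1$;
\item[(iv)] the exponent $q=p+\kappa-1$ is positive.
\end{itemize}
In the critical case $\kappa=-1$ they also require $p$ to be smaller than an explicit
number $p_*$. Their main result is that $\sup_t\E|X_t|^{p_X}<\infty$ for all $p_X<q$, and
that this fails in general for $p_X>q$. The order $q$ itself is reached there only for
$\kappa=1$, or after averaging in time.

We describe what happens at the order $q$ for all $\kappa\geq-1$. The estimate that
survives is the weak-type bound
\begin{equation}\label{e:intro}
\sup_{t\geq0}\P(|X_t|>R)\leq CR^{-q}.
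\end{equation}
It needs only a weak $p$-moment of the jumps, so $p$-stable noise is admitted, and it does
not need the drift to be locally bounded. For $\kappa>-1$ the best constant as
$R\to\infty$ is $c_{\nu,p}/(\beta q)$, and the order $R^{-q}$ persists for noise that grows
with $|X|$. For $\kappa=-1$ we remove the restriction $p<p_*$; the correct exponent is then
$\min(p,p_*)-2$. The $q$-moment can be unbounded for every $\kappa\neq1$, and an integral
test tells exactly which generalized moments are always bounded. On the other hand, for
L\'evy driven equations with a bounded jump coefficient (and $p<p_*$ if $\kappa=-1$) the
$q$-moment is bounded.

Let us place these results in the literature. For adapted sequences with negative drift,
\citet{Hajek} treated increments with exponential moments, and \citet{PR} treated
increments bounded in $L^p$, $p>2$. The latter setting is the discrete analogue of
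$\kappa=0$. Pemantle and Rosenthal bound the moments of order less than $p-1$ and show that
the order $p-1$ fails, by timing the jumps so that their effects accumulate at one moment.
Our counterexamples for $p<p_*$ adapt their idea. For one-dimensional Markov models much more is
known. Tail asymptotics governed by a single large jump were obtained by \citet{Asm} for
storage processes and by \citet{SG} for superlinear drifts. Recently, \citet{BMS} estimated
the stationary tails of storage processes with general release rates. For Markov processes,
drift conditions control time averages and invariant measures at the order $q$, see
\citet{DFG}. For individual times in the generality of \eqref{e:X} we know of no
improvement of \citet{KP}. In particular, the recent numerical analysis by \citet{AKP} is
carried out in the same open range $p_X<q$.

The proofs rest on one inequality. We fix $t$ and $R$, run a slightly slower version of the
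deterministic motion $\dot\rho=-\beta\rho^\kappa$ backwards from $\rho_t=R$, and estimate
the probability that $|X_s|$ reaches the barrier $\rho_s$ at some $s\leq t$. The drift moves
the process away from the barrier, so a crossing essentially requires a jump of size
$\rho_s$. Such jumps occur at a rate of at most $c_{\nu,p}\rho_s^{-p}$, and
$\int_0^t\rho_s^{-p}\,\di s\leq CR^{-q}$. Transforming a Lyapunov function by a
deterministic flow is a known device, used by \citet{DFG} and \citet{KP}. Here the flow is
anchored at the terminal time, which removes the need for a renewal argument and the
resulting loss in the exponent. Stopping at a moving level is in the spirit of \citet{BM61},
and the truncation of jumps is in the spirit of \citet{FN}.

Section~\ref{s:main} contains the assumptions, the results, an example and the lower
bounds. The barrier inequality is proved in Section~\ref{s:barrier}. The tail bounds are
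derived from it in Section~\ref{s:tails}, and the moment bounds in Section~\ref{s:moments}.
The extremal processes are constructed in Appendix~\ref{a:ex}.

\section{Setting and main results}\label{s:main}

\noindent\textbf{Notation.}
We write $|\cdot|$ for the Euclidean norm and for the operator norm, and $\bI$ for
indicators. The filtration $(\rF_t)$ satisfies the usual conditions, and $\P_0$, $\E_0$ are
conditioned on $\rF_0$. The positive constants $C,c$ may change from line to line. They
depend on $n$, on the constants in the assumptions and on explicitly fixed parameters, but
not on $t$, $R$ or the particular process.

\subsection{Setting and assumptions}\label{s:ass}

In \eqref{e:X}, $M$ is a continuous local martingale with
$\langle M\rangle_t=\int_0^tB_s\,\di s$, and $N$ is the jump measure of $X$, with
compensator $K_s(\di z)\,\di s$; see \citet[Chapter II]{JS}. Given $p>0$, the
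\emph{effective drift} is
\[
a_t=a_t^{\leq1}\quad\text{if }p\leq1,\qquad
a_t=a_t^{\leq1}+\int_{|z|>1}z\,K_t(\di z)\quad\text{if }p>1.
\]
Bounds on the characteristics are meant to hold outside one $\di t\otimes\di\P$-null set.
The \emph{set of assumptions} \textbf{W} consists of the following five conditions, in which
all constants other than $\kappa$ are positive.

\medskip\noindent
\textbf{A$_M$} (continuous martingale part): $|B_t|\leq\cM$ and $\Tr B_t\leq\cT$.

\smallskip\noindent
\textbf{A$_{\nu,\leq1}$} (small jumps): $\int_{|z|\leq1}|z|^2K_t(\di z)\leq c_\nu$.

\smallskip\noindent
\textbf{W$_{\nu,p}$} (weak moment of large jumps): $K_t(|z|>r)\leq c_{\nu,p}r^{-p}$ for all
$r\geq1$.

\smallskip\noindent
\textbf{A$_{a,\kappa}$} (dissipativity): $a_t\cdot X_t\leq-\beta|X_t|^{1+\kappa}$ whenever
$|X_t|\geq R_0$. Here $\kappa\geq-1$ and $R_0\geq1$.

\smallskip\noindent
\textbf{A$_{\rm balance}$}: $p+\kappa>1$. If $\kappa=-1$, so that $p>2$, then in addition
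\begin{equation}\label{e:crit}
\int_{\bR^n}|z|^2K_t(\di z)\leq\cN,\qquad \cT+\cN<2\beta .
\end{equation}

\medskip\noindent
From now on we put
\begin{equation}\label{e:q}
p_*=\begin{cases}\infty,&\kappa>-1,\\[1mm]
2+\dfrac{2\beta-\cT-\cN}{\cM+\cN},&\kappa=-1,\end{cases}
\qquad\qquad q=(p\wedge p_*)+\kappa-1>0.
\end{equation}
The stronger \emph{set of assumptions} \textbf{A} consists of \textbf{W} and two more
conditions.

\medskip\noindent
\textbf{A$_{\nu,p}$} (moment of large jumps): $\int_{|z|>1}|z|^pK_t(\di z)\leq c_{\nu,p}$.
This implies \textbf{W$_{\nu,p}$}.

\smallskip\noindent
\textbf{A$_{a,\rm loc}$} (local boundedness): for each $R$ there is $C(R)$ such that
$|a_t|\leq C(R)$ whenever $|X_t|\leq R$.

\begin{rem}
The hypotheses of \citet[Theorems 2.8(ii), 2.11 and 2.12]{KP} are \textbf{A} together with
$p<p_*$. For $p=1$ they use the compensated drift. In that case $\kappa>0$ and the two
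drifts differ by a bounded term, so passing from one to the other only requires an
arbitrarily small decrease of $\beta$ and an increase of $R_0$.

All our assumptions are inherited by $(X_{\sigma+t})_{t\geq0}$ for a finite stopping time
$\sigma$. Hence each bound conditioned on $\rF_0$ has a version conditioned on $\rF_\sigma$.
\end{rem}

\subsection{Main results I: uniform tail bounds}

Given $\lambda>0$, $t\geq0$ and $R\geq1$, let the \emph{barrier} $(\rho_s)_{s\in[0,t]}$ solve
\begin{equation}\label{e:rho}
\dot\rho_s=-\lambda\rho_s^\kappa,\qquad\rho_t=R.
\end{equation}
For $\kappa>1$ the solution explodes backwards in time, and we put $\rho_s=\infty$ when
$t-s\geq R^{1-\kappa}/(\lambda(\kappa-1))$. For $m>2$ and $r\geq1$ define
\begin{equation}\label{e:H}
\begin{aligned}
H_t(r)&=r^{-m}+\int_{|z|>1}\Big(1\wedge\frac{|z|}{r}\Big)^mK_t(\di z)\\
&=r^{-m}\Big(1+K_t(|z|>1)+m\int_1^ry^{m-1}K_t(|z|>y)\,\di y\Big).
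\end{aligned}
\end{equation}

\begin{thm}\label{t:barrier}
Let \emph{\textbf{W}} hold, and let $m\in(2,\infty)$, $m\leq p_*$. There exist $\lambda,C>0$
and $R_1\geq1$ with the following property. If $H_s(r)\leq h(r)$ for a non-random Borel
function $h$, then for all $t\geq0$ and $R\geq R_1$
\begin{equation}\label{e:barrier}
\P_0\big(|X_s|\geq\rho_s\text{ for some }s\in[0,t]\big)
\leq C\Big(\frac{|X_0|}{\rho_0}\Big)^m+C\int_R^{\rho_0}\frac{h(r)}{r^\kappa}\,\di r .
\end{equation}
\end{thm}

The event in \eqref{e:barrier} contains $\{|X_t|\geq R\}$. This leads to the endpoint
estimate.

\begin{thm}\label{t:weak}
Let \emph{\textbf{W}} hold. If $p=p_*$, assume also \emph{\textbf{A}}$_{\nu,p}$. Then for all
$t,R>0$:
\begin{itemize}
\item[(i)] $\P_0(|X_t|>R)\leq C(1+|X_0|^q)R^{-q}$;
\item[(ii)] if $\kappa>1$, then $\P_0(|X_t|>R)\leq C(1+t^{-q/(\kappa-1)})R^{-q}$;
\item[(iii)] if $\kappa<1$, then $\E_0|X_t|^q\leq C(|X_0|^q+\ln(2+t))$.
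\end{itemize}
\end{thm}

Integrating (i) and (ii) gives the moment bounds of \citet{KP} for all $p_X<q$, up to a
constant factor in front of $|X_0|^{p_X}$. If $p=p_*$ and only \textbf{W} is assumed, the
same proof gives (i) with an additional factor $\ln(2+R)$.

For $\kappa>-1$ the noise need not be bounded. Let \textbf{G} denote the following set of
assumptions: $\kappa>-1$, $p+\kappa>1$, \textbf{A$_{a,\kappa}$} holds, and for some
$\alpha_1\in[0,p+\kappa-1)$, $\alpha_2\in[0,1+\kappa)$ and $c_G>0$,
\begin{equation}\label{e:G}
\begin{aligned}
K_t(|z|>r)&\leq c_G(1+|X_t|)^{\alpha_1}r^{-p},\qquad r\geq1,\\
|B_t|+\int_{|z|\leq1+|X_t|}|z|^2K_t(\di z)&\leq c_G(1+|X_t|)^{\alpha_2}.
\end{aligned}
\end{equation}
For $\kappa>-1$, \textbf{W} implies \textbf{G} with $\alpha_1=0$ and any
$\alpha_2\in((2-p)_+,1+\kappa)$.

\begin{thm}\label{t:growth}
Let \emph{\textbf{G}} hold and $|X_0|\leq L$ for a constant $L$. Then
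$\sup_{t\geq0}\P(|X_t|>R)\leq CR^{-q}$ for all $R>0$, where $C$ also depends on $L$.
\end{thm}

There is also a weak-type bound under the abstract Lyapunov condition of \citet{KP}. For
$\gamma<1$, their Theorem 2.8(i) bounds the moments of $V_t$ of order less than $\gamma$.

\begin{prp}\label{p:L}
Let $V\geq1$ be a semimartingale with $\di V_t=a^V_t\,\di t+\di M^V_t$, where $M^V$ is a
local supermartingale and $a^V_t\leq C_V-c_VV_t^\gamma$ for some $C_V,c_V>0$ and
$\gamma\in(0,1]$. Then
\[
\P_0(V_t\geq v)\leq\Big(V_0^\gamma+\frac{C_V}{\gamma c_V}\Big)v^{-\gamma},
\qquad t\geq0,\ v\geq1.
\]
\end{prp}

\subsection{Main results II: the exact constant}

Fix $n$, $\kappa>-1$ and all the constants in \textbf{W}. Let $\mathcal W$ be the class of all
processes, on arbitrary filtered probability spaces, that start at $0$ and satisfy
\textbf{W} with these constants. Let $\mathcal A\subset\mathcal W$ consist of those that
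satisfy \textbf{A}.

\begin{thm}\label{t:const}
For $\kappa>-1$,
\[
\lim_{R\to\infty}R^q\sup_{X\in\mathcal A}\,\sup_{t\geq0}\P(|X_t|>R)
=\lim_{R\to\infty}R^q\sup_{X\in\mathcal W}\,\sup_{t\geq0}\P(|X_t|>R)
=\frac{c_{\nu,p}}{\beta(p+\kappa-1)} .
\]
\end{thm}

The limit does not depend on the dimension, the diffusion part, the small jumps or $R_0$. It
equals $R^q\int_R^\infty c_{\nu,p}r^{-p}(\beta r^\kappa)^{-1}\di r$, the expression familiar
from the one-dimensional models of \citet{Asm} and \citet{SG}. For $\kappa=-1$ we determine
the exact order of the tail, but not the constant.

\subsection{Main results III: moments at the endpoint}

\begin{thm}\label{t:test}
Fix $n,p,\beta$ and $\kappa\in[-1,\infty)\setminus\{1\}$ with $p+\kappa>1$. If $\kappa=-1$,
fix also positive constants with $\cM\leq\cT\leq n\cM$ and $\cT+\cN<2\beta$. For a
non-decreasing $\Phi\colon[0,\infty)\to[0,\infty)$ the following are equivalent:
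\begin{itemize}
\item[(a)] $\int_1^\infty\Phi(r)r^{-q-1}\,\di r<\infty$;
\item[(b)] $\sup_{t\geq0}\E\Phi(|X_t|)<\infty$ for every $X$ that has a non-random initial
value and satisfies \emph{\textbf{A}} with these parameters.
\end{itemize}
\end{thm}

For example, $\Phi(r)=r^q\ln^{-\theta}(2+r)$ has property (b) for $\theta>1$ and not for
$\theta\leq1$. Thus $\kappa=1$, where \citet{KP} bound the $q$-moment, is the only value for
which \textbf{A} suffices for such a bound. The condition $\cM\leq\cT\leq n\cM$ is no
restriction, since otherwise one of the two constants can be decreased.

When $p<p_*$, the obstruction is that the jump kernel may move its mass to a different scale
at each time. It disappears if all the kernels have a common majorant.

\begin{thm}\label{t:dom}
Let \emph{\textbf{W}} hold with $p<p_*$. Assume that $K_t(|z|>r)\leq\bar\nu(r)$, $r\geq1$, for
a non-random non-increasing function $\bar\nu\colon[1,\infty)\to[0,\infty)$ with
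$\int_1^\infty r^{p-1}\bar\nu(r)\,\di r<\infty$. Then
\[
\sup_{t\geq0}\E_0|X_t|^{p+\kappa-1}\leq C\big(1+|X_0|^{p+\kappa-1}\big).
\]
If $\E|X_0|^q<\infty$, the family $\{|X_t|^q\}_{t\geq0}$ is uniformly integrable. If
$\kappa>1$, then also $\E_0|X_t|^q\leq C(1+t^{-q/(\kappa-1)})$.
\end{thm}

For equation \eqref{e:SDE}, the domination holds with $\bar\nu(r)=\mu(\bar c>r)$ as soon as
$|c(t,\omega,x,z)|\leq\bar c(z)$ and $\int_{\bar c>1}\bar c^{\,p}\,\di\mu<\infty$.

\subsection{Example: the Lorenz-84 model with unbounded stable noise}

Let $a_0>0$, $b_0\in\bR$, and consider the vector field of \citet{Lorenz},
\[
f(x)=\big(-x_2^2-x_3^2-a_0x_1,\ x_1x_2-b_0x_1x_3-x_2,\ b_0x_1x_2+x_1x_3-x_3\big).
\]
It satisfies $f(x)\cdot x\leq-(a_0\wedge1)|x|^2$. Let $X$ be a global solution to
\[
\di X_t=\varphi(X_t)f(X_t)\,\di t+\Psi_t\,\di Z_t,\qquad X_0=x,
\]
where $\varphi(x)=|x|^{\kappa-1}$ for $|x|\geq1$, $Z$ is a symmetric $p$-stable process in
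$\bR^3$ with $p\in(0,2)$, and $\Psi$ is predictable with
$|\Psi_t|\leq C(1+|X_{t-}|)^\theta$, $\theta\geq0$. By symmetry the effective drift is
$\varphi f$. Moreover, $K_t(|z|>r)\leq C(1+|X_{t-}|)^{\theta p}r^{-p}$ for all $r>0$, so
\eqref{e:G} holds with $\alpha_1=\theta p$ and $\alpha_2=\theta p+2-p$. Theorem~\ref{t:growth}
gives
\[
\sup_{t\geq0}\P(|X_t|>R)\leq CR^{-(p+\kappa-1)}\qquad\text{whenever }\theta p<p+\kappa-1 .
\]
\citet{KP} considered this model with $\theta=0$ and bounded the moments of order less than
$p+\kappa-1$.

\subsection{Optimality of the bounds}

The next proposition provides the lower bounds in Theorems~\ref{t:const} and~\ref{t:test}.

\begin{prp}\label{p:lower}
\begin{itemize}
\item[(i)] For $\kappa>-1$ and $R\geq1$,
\[
\sup_{X\in\mathcal A}\,\sup_{t\geq0}\P(|X_t|>R)
\geq1-\exp\Big(-\frac{c_{\nu,p}}{\beta q}R^{-q}\Big).
\]
\item[(ii)] For the parameters of Theorem~\ref{t:test}, there are a process satisfying
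\emph{\textbf{A}} with non-random $X_0$, probability measures $\pi_k$ on $[0,\infty)$ and
$c>0$ such that for all large $R$
\[
\liminf_{k\to\infty}\int\P(|X_t|>R)\,\pi_k(\di t)\geq cR^{-q}.
\]
If $p\geq p_*$, the process can be chosen time-homogeneous Markov with bounded jumps.
\item[(iii)] If $\kappa>1$, there are $t>0$ and a process satisfying \emph{\textbf{A}} with
$X_0=0$ and $\E|X_t|^q=\infty$. If $\kappa<1$ and $p<p_*$, then for each large $t$ there is a
process satisfying \emph{\textbf{A}}, with constants independent of $t$, such that $X_0=0$
and $\E|X_t|^q\geq c\ln t$.
\end{itemize}
\end{prp}

By (ii), the exponent in Theorem~\ref{t:weak} is optimal also for $\kappa=-1$, and the
condition $p<p_*$ in Theorem~\ref{t:dom} cannot be dropped. By (iii), the logarithm in
Theorem~\ref{t:weak}(iii) is the true rate of growth when $p<p_*$.

\section{Proof of Theorem~\ref{t:barrier}}\label{s:barrier}

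We will repeatedly use the change of variables
\begin{equation}\label{e:cv}
\int_0^tg(\rho_s)\bI_{\rho_s<\infty}\,\di s
=\frac1\lambda\int_R^{\rho_0}\frac{g(r)}{r^\kappa}\,\di r,\qquad g\geq0 .
\end{equation}

\subsection{Preamble: the proof of Proposition~\ref{p:L}}

This short proof shows the mechanism in its simplest form. Let $\dot\rho_s=-c_V\rho_s^\gamma$,
$\rho_t=v$, and let $\tau$ be the first $s\in[0,t]$ with $V_s\geq\rho_s$, where
$\inf\emptyset=\infty$. For $s<\tau$ we have $V_s\rho_s^{\gamma-1}\leq V_s^\gamma$. Hence, up
to time $\tau\wedge t$, the process $V_s/\rho_s$ is the sum of a local supermartingale and a
drift with density
\[
\rho_s^{-1}\big(a^V_s+c_VV_s\rho_s^{\gamma-1}\big)\leq C_V\rho_s^{-1}.
\]
The process is positive, and $V_\tau/\rho_\tau\geq1$ on $\{\tau\leq t\}$. Localization and
Fatou's lemma give
\[
\P_0(V_t\geq v)\leq\P_0(\tau\leq t)\leq\frac{V_0}{\rho_0}+C_V\int_0^t\frac{\di s}{\rho_s}
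\leq\frac{V_0}{v}+\frac{C_V}{\gamma c_V}v^{-\gamma}.
\]
Since the left-hand side is at most $1$, we may replace $V_0/v$ by
$1\wedge(V_0/v)\leq(V_0/v)^\gamma$.\hfill$\square$

\subsection{Test functions and removal of the large jumps}

For $r\geq1$ let $a_s^r=a_s^{\leq1}+\int_{1<|z|\leq r}z\,K_s(\di z)$. For $f\in C^2(\bR^n)$
and $\rho_s<\infty$ put
\[
\begin{aligned}
\cL_sf={}&\nabla f(X_s)\cdot a_s^{\rho_s}+\tfrac12\Tr\big(\nabla^2f(X_s)B_s\big)\\
&+\int_{|z|\leq\rho_s}\big[f(X_s+z)-f(X_s)-\nabla f(X_s)\cdot z\big]K_s(\di z).
\end{aligned}
\]
Let $\tau=\inf\{s\in[0,t]\colon|X_s|\geq\rho_s\}$. By right-continuity, the event in
\eqref{e:barrier} is $\{\tau\leq t\}$.

\begin{lem}\label{l:test}
Let $F(s,x)$ be of class $C^{1,2}$ on $\{s\in[0,t]\colon\rho_s<\infty\}\times\bR^n$. Assume
that for some $C_F\geq1$
\begin{equation}\label{e:F}
0\leq F(s,x)\leq C_F(|x|/\rho_s)^m\ \text{ if }|x|<\rho_s,\qquad
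F(s,x)\geq1\ \text{ if }\rho_s\leq|x|\leq2\rho_s .
\end{equation}
Put $D_s=\partial_sF(s,X_s)+\cL_sF(s,\cdot)+K_s(|z|>\rho_s)$. Then
\begin{equation}\label{e:test}
\P_0(\tau\leq t)\leq C_F\Big(\frac{|X_0|}{\rho_0}\Big)^m
+\E_0\int_0^t(D_s)_+\,\bI_{|X_s|<\rho_s<\infty}\,\di s .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\rho_0<\infty$. On $\{|X_0|\geq\rho_0\}$ there is nothing to prove, so we
work on the complementary event. Define
\[
\zeta=\inf\{s\in(0,t]\colon|\Delta X_s|>\rho_s\},\qquad\theta=\tau\wedge\zeta\wedge t,\qquad
\hat X_s=X_s-\sum_{u\leq s}\Delta X_u\bI_{|\Delta X_u|>\rho_u}.
\]
Then $\hat X=X$ on $[0,\zeta)$, $|X_s|<\rho_s$ on $[0,\theta)$, and $|\hat X_s|\leq2\rho_s$ on
$[0,\theta]$. Therefore the process
\[
Y_s=F(s\wedge\theta,\hat X_{s\wedge\theta})+\bI_{\zeta\leq s\wedge\theta}
\]
is non-negative. Also $Y_t\geq1$ on $\{\tau\leq t\}$: if $\zeta\leq\tau$, the indicator equals
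$1$, and otherwise $\hat X_\tau=X_\tau$ and $F(\tau,X_\tau)\geq1$.

The process $\hat X$ is the sum of $X_0$, the drift $\int a_u^{\rho_u}\di u$, $M$, and the
compensated jumps of size at most $\rho_u$. The indicator in $Y$ has compensator
$\int_0^{s\wedge\theta}K_u(|z|>\rho_u)\,\di u$. By the It\^o formula,
$Y_s-F(0,X_0)-\int_0^{s\wedge\theta}D_u\,\di u$ is a local martingale. Localization and
Fatou's lemma give \eqref{e:test}.

Now let $\rho_0=\infty$, and let $s_*<t$ be the last time with $\rho_{s_*}=\infty$. Apply the
first part on $[s_1,t]$, where $s_1\in(s_*,t)$, and take $\E_0$. The probability of a
crossing during $[s_1,t]$ is at most the integral term in \eqref{e:test} plus
$\E_0[1\wedge C_F(|X_{s_1}|/\rho_{s_1})^m]$. As $s_1\downarrow s_*$, the last expectation
tends to $0$ by dominated convergence, and the crossing events increase to $\{\tau\leq t\}$.
\end{proof}

In each of the two cases below we construct $F$ satisfying \eqref{e:F} such that, for
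$R\geq R_1$,
\begin{equation}\label{e:goal}
D_s\leq CH_s(\rho_s)\qquad\text{whenever }|X_s|<\rho_s<\infty .
\end{equation}
Together with \eqref{e:test} and \eqref{e:cv}, this proves Theorem~\ref{t:barrier}. In the
calculations we fix such a time $s$ and write $x=X_s$, $\rho=\rho_s$.

\subsection{Case I: $\kappa>-1$}\label{s:I}

For later use we assume only \textbf{G}. Fix any $m>2$, any $b\in(0,1)$ and any $\lambda$ with
\begin{equation}\label{e:lambda}
0<\lambda<\beta\min(1,b^{\kappa-1}).
\end{equation}
Put
\[
\delta=\tfrac12\min(q-\alpha_1,\,1+\kappa-\alpha_2)>0,\qquad
\ell=\max\Big(3,\ m+\alpha_2,\ 1+\frac{m+\kappa-1}{\delta}\Big),
\]
and define
\begin{equation}\label{e:FI}
F(s,y)=\Big(\frac{w(s,y)}{1-b}\Big)^\ell,\qquad w(s,y)=\Big(\frac{|y|}{\rho_s}-b\Big)_+ .
\end{equation}
This function is of class $C^{1,2}$ and satisfies \eqref{e:F} with $C_F=(1-b)^{-\ell}$. We take
$R_1\geq R_0/b$ and write $w=w(s,x)$, $u=|x|/\rho<1$.

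\smallskip\noindent
\textbf{1. First order terms.}
The difference $|a_s^\rho-a_s|$ is at most $\int_{1<|z|\leq\rho}|z|K_s(\di z)$ if $p\leq1$, and
at most $\int_{|z|>\rho}|z|K_s(\di z)$ if $p>1$. In both cases \eqref{e:G} gives
\[
|a_s^\rho-a_s|\leq C\rho^{\alpha_1+1-p}(1+\ln\rho)\leq C\rho^{\kappa-\delta}.
\]
If $w=0$, the first order terms vanish. If $w>0$, then $u\in(b,1)$ and $|x|\geq R_0$, so that
\[
\partial_sF+\nabla F\cdot a_s^\rho\leq\frac{\ell\,w^{\ell-1}\rho^{\kappa-1}}{(1-b)^\ell}
\Big(u(\lambda-\beta u^{\kappa-1})+C\rho^{-\delta}\Big).
\]
By \eqref{e:lambda}, $u(\lambda-\beta u^{\kappa-1})$ is bounded above by a negative constant.
Hence there is $c_0>0$ such that, for $R_1$ large enough,
\begin{equation}\label{e:first}
\partial_sF+\nabla F\cdot a_s^\rho\leq-c_0w^{\ell-1}\rho^{\kappa-1}.
\end{equation}

\noindent
\textbf{2. Second order terms.}
At a point $y\neq0$, the radial eigenvalue of $\nabla^2(w^\ell)$ is
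$\ell(\ell-1)w(s,y)^{\ell-2}\rho^{-2}$, and the tangential one is
$\ell w(s,y)^{\ell-1}/(\rho|y|)$. Since $w(s,y)\leq|y|/\rho$, we get
$|\nabla^2F(s,y)|\leq C\rho^{-2}w(s,y)^{\ell-2}$ for all $y$. On the segment from $x$ to $x+z$
we have $w(s,\cdot)\leq w+|z|/\rho$. By the Taylor formula, the diffusion term and the
integral term of $\cL_sF$ are together at most
\[
Cw^{\ell-2}\rho^{-2}\Big(|B_s|+\int_{|z|\leq\rho}|z|^2K_s(\di z)\Big)
+C\rho^{-\ell}\int_{|z|\leq\rho}|z|^\ell K_s(\di z).
\]
If $w>0$, then $|x|>b\rho$, and by \eqref{e:G} the expression in parentheses does not exceed
\[
C\rho^{\alpha_2}+\rho^2K_s(|z|>1+|x|)\leq C\rho^{\alpha_2}+C\rho^{2+\alpha_1-p}
\leq C\rho^{1+\kappa-\delta}.
\]
Combining this with \eqref{e:first}, we obtain
\begin{equation}\label{e:DI}
D_s\leq\rho^{\kappa-1}w^{\ell-2}\big(C\rho^{-\delta}-c_0w\big)
+C\rho^{-\ell}\int_{|z|\leq\rho}|z|^\ell K_s(\di z)+K_s(|z|>\rho).
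\end{equation}

\noindent
\textbf{3. Conclusion.}
The first term in \eqref{e:DI} can be positive only if $w\leq C\rho^{-\delta}/c_0$. It is
therefore at most $C\rho^{\kappa-1-\delta(\ell-1)}\leq C\rho^{-m}$. The jumps with $|z|\leq1$
contribute at most $C\rho^{\alpha_2-\ell}\leq C\rho^{-m}$. Since $\ell\geq m$, what remains is
at most $C\int_{|z|>1}(1\wedge|z|/\rho)^mK_s(\di z)$. This proves \eqref{e:goal}.

\subsection{Case II: $\kappa=-1$}

Now the drift and the noise act on the same scale, and for $m=p_*$ the leading terms in
$\cL_s|\cdot|^m$ can cancel. We add two corrections to $|\cdot|^m$. A lower power absorbs the
Taylor remainder, and a higher power with a negative sign pays for the motion of the barrier.

Put $\bar v=(2\beta-\cT-\cN)/(m-2)$. Since $m\leq p_*$, we have $\bar v\geq\cM+\cN$. Fix
$\eta\in(0,1]$ with $2+\eta<p$ and $2+2\eta\leq m$. Then $\int|z|^{2+\eta}K_s(\di z)\leq C$,
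and consequently
\begin{equation}\label{e:trunc}
|a_s^\rho-a_s|\leq\int_{|z|>\rho}|z|K_s(\di z)\leq C\rho^{-1-\eta}.
\end{equation}
Put
\[
k=m-\frac\eta2,\qquad\eps=\min\Big(\frac18,\frac{m-2}{m+2}\Big),\qquad
\lambda=\frac{\eps\bar v}{2},\qquad R_1=2R_0 .
\]
Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,R_0]$ and $\chi=1$ on
$[2R_0,\infty)$. With $\phi_j(y)=\chi(|y|)|y|^j$, define
\[
G(s,\cdot)=\phi_m+\phi_k-\eps\rho_s^{-2}\phi_{m+2},\qquad F=2\rho_s^{-m}G .
\]
For $|y|\leq2\rho_s$ we have $\phi_m/2\leq G\leq2\phi_m$, so \eqref{e:F} holds with $C_F=4$.
Write $r=|x|$. Since $\dot\rho=-\lambda/\rho$,
\begin{equation}\label{e:dsF}
\partial_sF(s,x)\leq4m\lambda\rho^{-m-2}r^m=2m\eps\bar v\rho^{-m-2}r^m .
\end{equation}
We also note that for $j\in[2,m]$
\begin{equation}\label{e:mom}
1+\int_{|z|\leq\rho}\big(|z|^j+\rho^{-2}|z|^{m+2}\big)K_s(\di z)\leq C\rho^mH_s(\rho).
\end{equation}

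\noindent
\textbf{1. Expansion for $r\geq4R_0$.}
Let $e=x/r$ and $j\in\{k,m,m+2\}$, so that $j\geq2+\eta$. For all $z$,
\[
\Big|\phi_j(x+z)-r^j-jr^{j-2}x\cdot z-\frac j2r^{j-2}\big(|z|^2+(j-2)(e\cdot z)^2\big)\Big|
\leq C\big(r^{j-2-\eta}|z|^{2+\eta}+|z|^j\big).
\]
Indeed, for $|z|\leq r/2$ we have $\chi=1$ on the segment from $x$ to $x+z$, and the Taylor
remainder is at most $Cr^{j-3}|z|^3$. For $|z|>r/2$ each term on the left is at most $C|z|^j$.
Put
\[
S_s=B_s+\int_{|z|\leq\rho}z\otimes z\,K_s(\di z),\qquad
d_s=2a_s\cdot x+\Tr S_s,\qquad v_s=e\cdot S_se .
\]
Using \eqref{e:trunc} and $r<\rho$, we get
\begin{equation}\label{e:Lj}
\Big|\cL_s\phi_j-\frac j2r^{j-2}\big(d_s+(j-2)v_s\big)\Big|
\leq Cr^{j-2-\eta}+C\int_{|z|\leq\rho}|z|^jK_s(\di z).
\end{equation}

\noindent
\textbf{2. The leading terms.}
By our assumptions, $d_s\leq-(m-2)\bar v$ and $0\leq v_s\leq\bar v$. Hence
\[
Q_s:=-d_s-(m-2)v_s\geq(m-2)(\bar v-v_s)\geq0 .
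\]
For the other two exponents this yields
\[
d_s+(k-2)v_s\leq-\frac{\eta\bar v}{2},\qquad
d_s+mv_s=2v_s-Q_s\geq2\bar v-\frac{m}{m-2}Q_s .
\]
Insert these bounds into \eqref{e:Lj}, and use \eqref{e:mom} and $r<\rho$:
\[
\begin{aligned}
\cL_sG\leq{}&-\frac m2r^{m-2}Q_s\Big(1-\eps\,\frac{m+2}{m-2}\,\frac{r^2}{\rho^2}\Big)
+\Big(Cr^{m-2-\eta}-\frac{k\eta\bar v}{4}r^{k-2}\Big)\\
&-(m+2)\eps\bar v\rho^{-2}r^m+C\rho^mH_s(\rho).
\end{aligned}
\]
The first term is non-positive by the choice of $\eps$. Since $k-2>m-2-\eta$, the second term
is non-positive for $r\geq R_2$, where $R_2\geq4R_0$ is a constant. After multiplication by
$2\rho^{-m}$, the third term outweighs \eqref{e:dsF}. As $K_s(|z|>\rho)\leq H_s(\rho)$, we
obtain \eqref{e:goal} for $r\geq R_2$.

\smallskip\noindent
\textbf{3. The region $r<R_2$.}
On $\{|y|\leq\rho\}$ the function $G(s,y)$ is non-decreasing in $|y|$, because
$\eps(m+2)<m$. It vanishes for $|y|\leq R_0$. Hence $\nabla G\cdot a_s\leq0$ by
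\textbf{A$_{a,\kappa}$}, however large $|a_s|$ may be. By \eqref{e:trunc},
$\nabla G\cdot a_s^\rho\leq C$. Furthermore, $|\nabla^2G(s,y)|\leq C(1+|y|^{m-2})$ for
$|y|\leq2\rho$. The Taylor formula and \eqref{e:mom} give
\[
\cL_sG\leq C+C\int_{|z|\leq\rho}(|z|^2+|z|^m)K_s(\di z)\leq C\rho^mH_s(\rho).
\]
Finally, $\partial_sF\leq C\rho^{-m}$ by \eqref{e:dsF}. So \eqref{e:goal} holds here as well,
and the proof of Theorem~\ref{t:barrier} is complete.\hfill$\square$

\section{Proofs: the tail bounds}\label{s:tails}

From now on $m=p_*$ if $\kappa=-1$, and $m$ is a fixed number greater than $\max(2,p,q)$ if
$\kappa>-1$. In both cases $m>q$.

\subsection{Proof of Theorem~\ref{t:weak}}

Put $\bar p=p\wedge p_*$. Then $H_s(r)\leq Cr^{-\bar p}$. For $p\neq m$ this follows from
\textbf{W$_{\nu,p}$} and the second line of \eqref{e:H}. For $p=m$ it follows from
\textbf{A$_{\nu,p}$} and the first line. Theorem~\ref{t:barrier} and \eqref{e:cv} give, for
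$R\geq R_1$,
\begin{equation}\label{e:tail}
\P_0(|X_t|>R)\leq1\wedge C\Big(\frac{|X_0|}{\rho_0}\Big)^m
+C\min\big(R^{-q},\,tR^{-\bar p}\big).
\end{equation}
Since $\rho_0\geq R$ and $m>q$, the first term is at most $C|X_0|^qR^{-q}$. This proves (i),
which is trivial for $R<R_1$ if $C$ is large.

If $\kappa>1$, then $\rho_0=\infty$ as soon as
\begin{equation}\label{e:Rt}
R\geq R(t):=R_1\vee\big(\lambda(\kappa-1)t\big)^{-1/(\kappa-1)},
\end{equation}
and the first term in \eqref{e:tail} vanishes. For smaller $R$ we use $1\leq R(t)^qR^{-q}$.
This proves (ii).

For (iii), integrate \eqref{e:tail} against $qR^{q-1}\di R$. Since $m>q$,
\begin{equation}\label{e:init}
\int_0^\infty R^{q-1}\big(1\wedge C(|X_0|/R)^m\big)\,\di R\leq C|X_0|^q .
\end{equation}
Since $q-\bar p=\kappa-1<0$, the second term contributes at most
$C\int_1^\infty\min(1,tR^{\kappa-1})R^{-1}\di R\leq C\ln(2+t)$.\hfill$\square$

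\subsection{Proof of Theorem~\ref{t:growth}}

By \eqref{e:H} and \eqref{e:G}, $H_s(r)\leq C(1+|X_s|)^{\alpha_1}r^{-p}$. Section~\ref{s:I}
established \eqref{e:goal} under \textbf{G}. Hence Lemma~\ref{l:test} and \eqref{e:cv} give,
for $R\geq R_1$,
\begin{equation}\label{e:boot}
\sup_{t\geq0}\P(|X_t|>R)\leq CR^{-m}+C\int_R^\infty\frac{\psi(r)}{r^{q+1}}\,\di r,\qquad
\psi(r)=\sup_{s\geq0}\E\big[(1+|X_s|)^{\alpha_1}\bI_{|X_s|<r}\big].
\end{equation}
Suppose that $\sup_t\P(|X_t|>R)\leq CR^{-q'}$ for all $R\geq1$. This is true for $q'=0$. If
$q'\leq\alpha_1$, then $\psi(r)\leq Cr^{\alpha_1-q'}(1+\ln r)$, and \eqref{e:boot} allows us to
replace $q'$ by $q'+(q-\alpha_1)/2$. After finitely many steps $q'>\alpha_1$. Then $\psi$ is
bounded, and \eqref{e:boot} gives the exponent $q$.\hfill$\square$

\subsection{Proof of Theorem~\ref{t:const}}

Since $\mathcal A\subset\mathcal W$ and Proposition~\ref{p:lower}(i) gives the lower bound, it
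suffices to prove the upper bound for $\mathcal W$. Take $b$, $\lambda$ and $F$ as in
\eqref{e:lambda} and \eqref{e:FI}. Let $\eps\in(0,b)$ and $R\geq R_1\vee(b-\eps)^{-1}$.

If $|X_s|\leq\eps\rho_s$, then $F$ vanishes near $(s,X_s)$, so
\[
D_s=\int_{|z|\leq\rho_s}F(s,X_s+z)K_s(\di z)+K_s(|z|>\rho_s).
\]
The integrand vanishes for $|z|\leq(b-\eps)\rho_s$, and it is at most $(1+\eps/(1-b))^\ell$.
Therefore
\[
D_s\leq\Theta\,c_{\nu,p}\rho_s^{-p},\qquad
\Theta=\Big(1+\frac{\eps}{1-b}\Big)^\ell(b-\eps)^{-p}.
\]
If $\eps\rho_s<|X_s|<\rho_s$, then $D_s\leq C\rho_s^{-p}$ by \eqref{e:goal}. By
Theorem~\ref{t:weak}(i), this case has probability at most
$\P(|X_s|>\eps R)\leq C(\eps R)^{-q}$. Lemma~\ref{l:test} and \eqref{e:cv} now give
\[
\sup_{X\in\mathcal W}\,\sup_{t\geq0}\P(|X_t|>R)
\leq\Big(\Theta\,c_{\nu,p}+C(\eps R)^{-q}\Big)\frac{R^{-q}}{\lambda q}.
\]
Multiply by $R^q$ and pass to the limit in the following order: $R\to\infty$,
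$\eps\downarrow0$, $\lambda\uparrow\beta\min(1,b^{\kappa-1})$, and $b\uparrow1$. The result is
$c_{\nu,p}/(\beta q)$.\hfill$\square$

\section{Proofs: the moments at the endpoint}\label{s:moments}

\subsection{Proof of Theorem~\ref{t:test}}

By monotonicity, (a) is equivalent to $\sum_{j\geq0}\Phi(2^j)2^{-jq}<\infty$. If this holds,
Theorem~\ref{t:weak}(i) gives (b), because
\[
\E\Phi(|X_t|)\leq\Phi(1)+\sum_{j\geq0}\Phi(2^{j+1})\,\P(|X_t|>2^j).
\]
Conversely, assume (b) and take the process from Proposition~\ref{p:lower}(ii). Put
$\Delta_j=\Phi(2^j)-\Phi(2^{j-1})\geq0$. Then
$\Phi(r)\geq\sum_{j>j_0}\Delta_j\bI_{r>2^j}$ for any $j_0$. For large $j_0$, Fatou's lemma
yields
\[
\infty>\liminf_{k\to\infty}\int\E\Phi(|X_t|)\,\pi_k(\di t)\geq c\sum_{j>j_0}\Delta_j2^{-jq}.
\]
Writing $\Phi(2^j)=\Phi(2^{j_0})+\sum_{j_0<i\leq j}\Delta_i$ and changing the order of
summation, we get $\sum_j\Phi(2^j)2^{-jq}<\infty$.\hfill$\square$

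\subsection{Proof of Theorem~\ref{t:dom}}

Here $m>p$ and $q=p+\kappa-1$. By \eqref{e:H}, Theorem~\ref{t:barrier} applies with
\[
h(r)=r^{-m}\Big(1+\bar\nu(1)+m\int_1^ry^{m-1}\bar\nu(y)\,\di y\Big).
\]
It gives, for $R\geq R_1$,
\begin{equation}\label{e:dom}
\P_0(|X_t|>R)\leq1\wedge C\Big(\frac{|X_0|}{R}\Big)^m+CT(R),\qquad
T(R)=\int_R^\infty\frac{h(r)}{r^\kappa}\,\di r .
\end{equation}
Two applications of the Fubini theorem show that
\[
\int_1^\infty qR^{q-1}T(R)\,\di R\leq\int_1^\infty r^{p-1}h(r)\,\di r
=\frac{1}{m-p}\Big(1+\bar\nu(1)+m\int_1^\infty y^{p-1}\bar\nu(y)\,\di y\Big)<\infty .
\]
Together with \eqref{e:init}, this proves the moment bound. The right-hand side of
\eqref{e:dom} does not depend on $t$. Hence $\E|X_0|^q<\infty$ implies
$\int_1^\infty R^{q-1}\sup_t\P(|X_t|>R)\,\di R<\infty$, and uniform integrability follows. If
$\kappa>1$, the term with $X_0$ is absent for $R\geq R(t)$, see \eqref{e:Rt}. Thus
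$\E_0|X_t|^q\leq R(t)^q+C$.\hfill$\square$

\appendix

\section{Extremal processes: proof of Proposition~\ref{p:lower}}\label{a:ex}

\subsection{Processes with one jump: the case $p<p_*$}

Fix a unit vector $e$ and $c_1>0$. Let $I\subset[0,t]$ be an interval, and let
$y\colon I\to(1,\infty)$ be continuous. The process $X$ stays at $0$ until a random time
$\xi\in I\cup\{\infty\}$ with hazard rate $c_1y(s)^{-p}\bI_I(s)$. At time $\xi$ it jumps to
$\pm y(\xi)e$, with equal probabilities. Afterwards it moves towards $0$ with speed
$\beta(|X|\vee1)^\kappa$ and stops there. In its natural filtration, $B=0$ and
\[
K_s=\frac{c_1}{2}\,y(s)^{-p}\,\bI_I(s)\bI_{s\leq\xi}\big(\delta_{y(s)e}+\delta_{-y(s)e}\big).
\]
This kernel is symmetric, so $a_s=-\beta(|X_s|\vee1)^\kappa X_s/|X_s|$ for $X_s\neq0$, and
$a_s=0$ otherwise. We take $c_1=c_{\nu,p}$ if $\kappa>-1$, and $c_1=c_{\nu,p}\wedge\cN$ if
$\kappa=-1$. Then \textbf{A} holds for every choice of $I$ and $y$.

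\smallskip\noindent
\textbf{Statement (i).}
Let $R'>R$. Let $y$ solve $\dot y=-\beta y^\kappa$, $y(t)=R'$, and let $I$ be the part of
$[0,t]$ on which $y$ is finite. Then $|X_t|=R'$ on $\{\xi\leq t\}$, and
\[
\P(\xi\leq t)=1-\exp\Big(-\frac{c_{\nu,p}}{\beta}\int_{R'}^{y(0)}r^{-q-1}\,\di r\Big).
\]
Here $y(0)\to\infty$ as $t\to\infty$. It remains to let $t\to\infty$ and $R'\downarrow R$.

\smallskip\noindent
\textbf{Statements (ii) and (iii).}
We time the jumps as in \citet[Section 3, Example 2]{PR}. For $\kappa\neq1$ and $u>0$ put
\[
g(u)=\big(2|1-\kappa|\beta u\big)^{1/(1-\kappa)},\qquad
\vartheta=\begin{cases}(3/2)^{1/(1-\kappa)},&\kappa<1,\\ 2^{1/(\kappa-1)},&\kappa>1.\end{cases}
\]
Note that $\vartheta>1$. For $L>1$ the set $U_L=\{u>0\colon1\leq g(u)\leq L\}$ is a bounded
interval. Take $t\geq\sup U_L$, $I=t-U_L$ and $y(s)=\vartheta g(t-s)$.

After the jump, and while $|X|\geq1$, the function $|X_s|^{1-\kappa}$ is linear in $s$ with
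slope $-(1-\kappa)\beta$. By the choice of $\vartheta$, it follows that $|X_t|=g(t-\xi)$ on
$\{\xi\in I\}$. The substitution $r=g(u)$ has $|\di u|=r^{-\kappa}|\di r|/(2\beta)$. So for
$1\leq R\leq L$, the integral of the hazard rate over $\{s\in I\colon g(t-s)>R\}$ equals
$\Lambda(R^{-q}-L^{-q})$, where $\Lambda=c_1\vartheta^{-p}/(2\beta q)$. In particular, the total
hazard is at most $\Lambda$, and therefore
\begin{equation}\label{e:block}
\P(|X_t|>R)\geq\Lambda\ex^{-\Lambda}\big(R^{-q}-L^{-q}\big),\qquad1\leq R\leq L .
\end{equation}

If $\kappa>1$, the set $U_\infty$ is still bounded. Taking $L=\infty$, we get
$\E|X_t|^q=\infty$. If $\kappa<1$ and $t$ is large, we take $L=g(t)$ and get
$\E|X_t|^q\geq\Lambda\ex^{-\Lambda}(q\ln g(t)-1)\geq c\ln t$. This proves (iii).

For finite $L$ the jump size is at most $\vartheta L$, so the process is back at $0$ by a
non-random time. Run independent copies with $L=2,3,\dots$ one after another, each on a time
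interval of length at least $1$ which includes this return. The resulting process satisfies
\textbf{A}. Let $\pi_k$ be the unit mass at the time corresponding to $t$ in the copy with
$L=k$. Then \eqref{e:block} proves (ii) for $p<p_*$.

\subsection{A Markov process with bounded jumps: the case $p\geq p_*$}

Now $\kappa=-1$ and $q=p_*-2$. We bound the tail from below by means of a test function with
positive drift; see \citet{BrMi} for a general theory of lower bounds of this kind. Put
$e(x)=x/|x|$, $\chi(r)=(r-2)_+\wedge1$ and
\[
\Sigma(x)=\sqrt{\cM}\;e(x)\otimes e(x)
+\sqrt{\frac{\cT-\cM}{n-1}}\,\big(\mathbf I_n-e(x)\otimes e(x)\big),
\]
where the second term is omitted for $n=1$. Let $J$ be a compound Poisson process, independent
of the Brownian motion $W$, with jumps $+1$ and $-1$, each of rate $\cN/2$. Consider
\[
\di X_t=g(|X_t|)e(X_t)\,\di t+\chi(|X_t|)\Sigma(X_t)\,\di W_t
+\chi(|X_{t-}|)e(X_{t-})\,\di J_t,\qquad|X_0|=2 .
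\]
The Lipschitz function $g$ will satisfy $g=0$ on $[0,1]$, $g\geq0$ on $[0,2]$, and
$g(r)=-\beta/r$ for large $r$. Then the coefficients are Lipschitz, and the solution satisfies
\textbf{A} for every $p>2$. Moreover, $|X_t|\geq2$ for all $t$. Indeed, in the ball of radius
$2$ there is no noise and the drift does not point inwards, and no jump enters the interior of
this ball. The generator of $|X|$ on $[2,\infty)$ is
\[
\cL f=\Big(g+\chi^2\,\frac{\cT-\cM}{2r}\Big)f'+\frac{\cM}{2}\chi^2f''
+\frac{\cN}{2}\big(f(r+\chi)+f(r-\chi)-2f(r)\big).
\]
Where $g(r)=-\beta/r$ and $r\geq3$, the definition of $p_*$ gives
\[
\cL r^j=\frac j2(\cM+\cN)(j-p_*)r^{j-2}+O(r^{j-4}).
\]
Fix $j$ with $\max(2,p_*-2)<j<p_*$ and put $G(r)=r^{p_*}-r^j$. For the drift $-\beta/r$ we then
have $\cL G(r)\to\infty$, so $\cL G\geq1$ on $[R_3,\infty)$ for some $R_3\geq3$. Also $G'>0$ on
$[2,\infty)$. Choose $g\geq-\beta/r$, with equality for $r\geq R_0:=R_3+1$, and so large on
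$[2,R_3]$ that $\cL G\geq1$ on all of $[2,\infty)$.

Let $\psi$ be smooth, with $\psi=1$ on $[0,2]$ and $\psi=0$ on $[3,\infty)$. For $R\geq R_0+1$
put $G_R(r)=G(r)\psi(r/R)$. Then $\cL G_R=\cL G\geq1$ on $[2,R]$. On $[R-1,\infty)$ we have
$|G_R'|\leq CR^{p_*-1}$ and $|G_R''|\leq CR^{p_*-2}$, whence $|\cL G_R|\leq CR^q$ on
$(R,\infty)$. By Dynkin's formula,
\[
\E G_R(|X_k|)-G_R(2)\geq k-(1+CR^q)\int_0^k\P(|X_t|>R)\,\di t .
\]
The left-hand side is bounded in $k$. Dividing by $k$, we obtain (ii) with $\pi_k$ the uniform
distribution on $[0,k]$.\hfill$\square$

\end{document}
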